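# Authentication with Distortion Criteria and a Public Decoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Content that is marked for authentication should remain verifiable after editing. When verification is public, the editor can consult the decoder before choosing its edit. We determine, to within a factor of four, how much editing can then be tolerated. For white Gaussian content and encoding distortion $D_e$, a public-key system withstands every edit of distortion below $D_e$. Conversely, a single polynomial-time editor, using only accept/reject answers, removes the mark of every system at any distortion above $4D_e$. The converse assumes nothing about the structure, randomization or complexity of the encoder and decoder. With a secret decoder, in contrast, edits as strong as the content itself can be tolerated at any $D_e>0$. The proof rests on an algorithmic transportation inequality that holds from an arbitrary, unknown starting distribution. When fidelity is measured by relative entropy, we obtain the exact thresholds for Gaussian and for binary content.

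## I. Introduction

A digital signature can be checked by anyone, but it does not survive editing. A watermark survives editing, but its guarantees normally require that the decoder be kept from the editor. Copy control, the attribution of news photographs and the labeling of machine-generated media all call for both properties at once.

Martinian, Wornell and Chen [1] formulated authentication under distortion criteria and found its limits when edits follow a memoryless reference channel. They also showed how a signature makes their systems publicly verifiable. They left open the study of public-key formulations in which the editor is constrained computationally, and of systems that accept all edits below a distortion threshold.

The difficulty is that an editor who can run the decoder need not behave like a memoryless channel. If the decoder is secret, a weak mark is very robust. For a Gaussian source of variance $\sigma^2$ and any encoding distortion $D_e>0$, information can be embedded at a positive rate against every editor of distortion below $(\sigma+\sqrt{D_e})^2$ [2]. Whether such robustness can survive exposure of the decoder has been debated since the late 1990s.

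Earlier work on this question is of two kinds. The first studies particular decoders. Sensitivity attacks probe the boundary of the acceptance region and defeat correlation detectors and many of their successors [3]–[5]. Randomized boundaries [4], [6] and asymmetric schemes [7] were proposed in response, and the value of asymmetry was questioned in [8]. These attacks are either tailored to a decoder or find a locally optimal edit, with no bound on its size for a general decoder. The question remains current [9].

The second kind gives generic removal results under other assumptions. The attack of [10] uses a quality oracle and a mixing random walk, and does not bound the distance traveled. The guarantee of [11] needs noise per sample comparable to the total energy of the mark. Closest to our methods is computational concentration of measure [12]–[14], where a membership oracle is used to move a random point a short distance into a large set. There the starting point is drawn from the product measure itself. A marked signal, however, may be confined to a set of exponentially small measure, and the editor does not know its distribution.

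Our contribution is a converse that covers all systems. To our knowledge it is the first to bound the cost of an efficient attack on an arbitrary decoder by a constant multiple of the encoding distortion. It shows that no cryptographic or coding technique can make a publicly verifiable mark on Gaussian content withstand edits more than about 6 dB stronger than the mark itself. We do not determine the exact constant, which lies between 1 and 4.

Section II fixes notation and Section III gives the model. Section IV states the main theorems and describes the attack, and Section V contains the proofs. Sections VI and VII treat relative-entropy fidelity and binary content. Section VIII compares architectures, and Section IX concludes.

## II. Notation and Terminology

Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $h$ is the binary entropy function. The standard Gaussian measure on $\mathbb R^n$ is $\gamma$. Vectors denoted by $Z$ have law $\gamma$ and are independent of everything defined before them. Relative entropy is written $\mathrm{KL}$. The distance $W(\mu,\nu)$ is the least value of $(E|X-X'|^2)^{1/2}$ over couplings of $X\sim\mu$ and $X'\sim\nu$. All functions are Borel.

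We use three standard results. In each, $X\sim\mu$ and $E|X|^2<\infty$.

* **Talagrand's inequality** [15]. $W^2(\mu,\gamma)\le 2\,\mathrm{KL}(\mu\|\gamma)$.
* **The I-MMSE relation** [16]. The derivative of $I(X;\sqrt\rho X+Z)$ in $\rho$ is half the minimum mean-square error in estimating $X$ from $\sqrt\rho X+Z$.
* **The evolution variational inequality** for the Ornstein–Uhlenbeck flow [17, Ch. 11], integrated in time with $\gamma$ as the comparison measure. If $\mu_s$ is the law of $e^{-s}X+\sqrt{1-e^{-2s}}\,Z$, then
$$\int_0^\infty \mathrm{KL}(\mu_s\|\gamma)\,ds\le \tfrac12W^2(\mu,\gamma).\tag{1}$$

## III. System Model and Problem Formulation

The source $S$ consists of $n$ i.i.d. zero-mean Gaussian samples of variance $\sigma^2$. By scaling we take $\sigma^2=1$, so $S\sim\gamma$. A key $\Theta$, independent of $S$, includes any randomness used by the encoder.

The encoder maps $(S,\Theta)$ to an encoding $X=\Upsilon(S,\Theta)$ and an authentic reconstruction $\hat S$. A sequence of systems has *encoding distortion* $D_e$ if
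$$\Pr[\,|X-S|^2>n(D_e+\epsilon)\,]\to0\quad\text{for every }\epsilon>0.$$
The *reconstruction distortion* $D_r$ is defined in the same way from $|\hat S-S|^2$.

The decoder $\Phi(y,\Theta)$ returns either a reconstruction or the symbol $\varnothing$. In the first case it *accepts* $y$. It may toss fresh coins at each call, and we write $a_\theta(y)$ for the probability that it accepts $y$ under key $\theta$. The probability of accepting unmarked content is
$$\alpha_n=E\int a_\Theta\,d\gamma .$$

### A. Defining a "Public" Decoder

An editor receives $X$, may call $\Phi(\cdot,\Theta)$ on inputs of its choice, and outputs $Y$. In a public-key system it also holds the verification key. It never sees $S$ and cannot call the encoder.

An editor is *efficient* if it makes polynomially many calls and arithmetic operations, where drawing a Gaussian sample counts as one operation. It has *distortion* $D_a$ if $|Y-X|^2\le nD_a$ always.

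**Definition 1.** The level $D_a$ is *achievable* at encoding distortion $D_e$ if some sequence of systems with that encoding distortion, and with some $D_r<1$, has both of the following properties.

1. *Security:* $\Pr[\Phi(Y,\Theta)\notin\{\hat S,\varnothing\}]\to0$ for every efficient editor.
2. *Robustness:* $\Pr[\Phi(Y,\Theta)=\hat S]\to1$ for every efficient editor of distortion $D_a$.

The supremum of the achievable levels is $D_a^*(D_e)$.

The condition $D_r<1$ excludes the trivial system that always returns $\hat S=0$.

### B. An Example

Let $X=S+w$, where $w$ is a secret random vector with $|w|^2=nD_e$, and let the decoder accept when the correlation with $w$ is significant. An editor who cannot call the decoder must overwhelm or erase the content to remove this mark. An editor who can call it locates the separating hyperplane, learns the direction of $w$, and removes the mark at distortion about $D_e$ [3].

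A designer may respond by hiding the boundary behind a pseudorandom function, by adding decoy boundaries, or by making $X-S$ depend on $S$ in a way that is hard to invert. A harmless edit of distortion about $D_e$ still exists, namely $Y=S$. The question is whether the designer can make all such edits hard to find.

## IV. Characterization of Solution: Coding Theorems

**Theorem 1.** *Fix $D_e>0$.*

*(a) If existentially unforgeable digital signatures exist, every $D_a<D_e$ is achievable, with a polynomial-time encoder and a polynomial-time public-key decoder.*

*(b) For every $D_a>4D_e$ and $\eta>0$ there is an efficient editor of distortion $D_a$, making $O(n^3\log n)$ calls, such that*
$$\limsup_{n\to\infty}\ \Pr[\Phi(Y,\Theta)\ne\varnothing]\le\eta$$
*for every sequence of systems with encoding distortion $D_e$ and $\alpha_n\to0$.*

*Consequently $D_a^*(D_e)\le4D_e$ unconditionally, and $D_a^*(D_e)\ge D_e$ if such signatures exist.*

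The editor in (b) is the same for all systems and uses only the accept/reject answer. Part (b) asks nothing of the system except that it reject unmarked content. It therefore applies to every watermark, including one that carries no message.

Part (b) follows from a nonasymptotic inequality. An *oracle* for $F:\mathbb R^n\to[0,M]$ is a device that, on input $y$, uses fresh coins to return a number in $[0,M]$ with mean $F(y)$.

**Theorem 2.** *Let $M\ge1$ and $m\ge2$ be integers. The procedure of Section IV-A makes fewer than $17M^3m^5$ oracle calls. For every $F:\mathbb R^n\to[0,M]$ and every input $X\sim\mu$ with finite second moment, its output $Y$ satisfies*
$$E\Big[F(Y)+\tfrac12|Y-X|^2\Big]\le\int F\,d\gamma+\min\big\{2W^2(\mu,\gamma),\ \mathrm{KL}(\mu\|\gamma)\big\}+\frac{2(E|X|^2+n)}{m}.\tag{2}$$

The procedure does not depend on $\mu$. To interpret (2), let $F$ be $M$ times the indicator of a set of negligible Gaussian measure, with $M$ large. The procedure then leaves that set at mean squared distance at most about $\min\{4W^2,2\,\mathrm{KL}\}$.

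The second bound is Talagrand's inequality, with its sharp constant, in algorithmic form. The first is the one needed for distortion criteria, since a quantizing encoder has $\mathrm{KL}=\infty$.

### A. General Attack Structure

Put
$$N=17M^3m^5,\qquad \delta=1/N,\qquad T=N-N/m,\qquad t_i=1-i\delta,$$
so that $t_T=1/m$. Given the input $x$, set $B_0=C_0=0$. For $i=0,\dots,T-1$, perform the following steps.

1. Call the oracle at $B_i+C_i+\sqrt{t_i}\,Z_i$, and let $f_i$ be its answer.
2. Set $C_{i+1}=C_i+\delta u_i$, where
$$u_i=-\frac1{t_i}\Big(C_i+\frac{f_iZ_i}{\sqrt{t_i}}\Big).$$
3. Set $B_{i+1}=B_i+\dfrac{\delta}{t_i}(x-B_i)+\sqrt{\delta\,t_{i+1}/t_i}\;Z_i'$.

Output $Y=B_T+C_T+\sqrt{t_T}\,Z_T$.

The sequence $B_i$ is a Brownian bridge from $0$ to $x$, sampled at the times $i\delta$. The first query is pure unmarked content, and the output is close to $x+C_T$. Thus the editor approaches the marked signal from outside the acceptance region, revealing $x$ to itself gradually.

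Each accepted query pushes the correction $C_i$ away from that query. The correction also shrinks continually toward zero. In the analysis, this shrinkage is what makes the costs incurred at different noise levels add in squares.

The drift of the bridge, as seen by an observer who does not know $X$, is Föllmer's drift [18], which Lehec used to prove Talagrand's inequality [19]. Computing it requires knowledge of $\mu$. Here it appears only in the analysis, as an opponent against which the editor has bounded regret.

## V. Proofs

### A. Forward Part: Sufficiency

We prove Theorem 1(a) with a quantize-and-embed system in the sense of [1]. As in [20], a signature selects the right entry from a decoded list.

We use the following result of Guruswami and Sudan [21]. For every $\xi>0$ there is a constant $c_\xi$ such that, for all large $\ell$, messages of $\ell$ bits have a binary code of length at most $c_\xi\ell$ that can be constructed, encoded, and list decoded from a fraction $\frac12-\xi$ of errors in polynomial time.

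*1) Codebook.* Put
$$\phi=\min\Big\{\frac12,\frac{D_e-D_a}2\Big\},\qquad \omega=\Big(1-\frac{D_a}{D_e-\phi}\Big)^{1/2}>0,\qquad \xi=\frac{\omega^2}8 .$$
Let $\zeta=\phi/c_\xi$ and $\ell=\lfloor\zeta n\rfloor$. Take the code above, with symbols $\pm1$ and length $k$, so that $\ell\le k\le\phi n$. Choose the security parameter of the signature scheme to be a small power of $n$, so that signatures have $o(n)$ bits.

*2) Encoding.* The description consists of the signs of the last $\lfloor\ell/2\rfloor$ source samples. Let $\hat S_j=\sqrt{2/\pi}\,\operatorname{sign}S_j$ in those positions and $\hat S_j=0$ elsewhere. Then $D_r=1-\zeta/\pi<1$.

The description and its signature, padded to $\ell$ bits, are encoded into a codeword $c$. The encoder replaces the first $k$ samples by $Ac$, where $A>0$ satisfies $k(A^2+1)=nD_e$. Since $c$ is independent of these samples and $A$ is bounded, the encoding distortion is $D_e$ by Chebyshev's inequality.

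*3) Decoding.* Let $y$ be the first $k$ received samples. For each threshold $t\ge0$, form two binary words. Both equal $\operatorname{sign}y_j$ where $|y_j|>t$. In the remaining positions, one is all $+1$ and the other is all $-1$. This gives at most $2k+2$ distinct words.

The decoder list decodes each word. It returns the reconstruction given by the first entry with a valid signature, or $\varnothing$ if there is none.

*4) Security.* Any output other than $\hat S$ or $\varnothing$ yields a valid signature on a description that was not signed. The whole system runs in polynomial time, so this has vanishing probability for every efficient editor.

*5) Robustness.* Any edit of distortion $D_a$ satisfies $|y-Ac|^2\le nD_a\le(1-\omega^2)kA^2$. Hence $y\ne0$ and
$$2A\,y\cdot c\ \ge\ |y|^2+\omega^2kA^2\ \ge\ 2\omega A|y|\sqrt k .$$
Rescale $y$ so that $|y|^2=k$, which does not change the decoder's set of words. Then
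$$\omega k\le y\cdot c=\int_0^\infty\sum_{j:\,|y_j|>t}c_j\operatorname{sign}y_j\ dt .$$
The sum has at most $k/t^2$ terms, so the range $t>2/\omega$ contributes at most $\omega k/2$. For some $t$, the sum is therefore at least $\omega^2k/4$.

One of the two words formed from this $t$ has inner product at least $\omega^2k/4$ with $c$. It differs from $c$ in at most $(\frac12-\xi)k$ positions. The signed description is thus on the list, and the decoder accepts. By security, its output is $\hat S$ with probability tending to one. ∎

### B. Converse Part: Necessity

We first bound the energy of the drift, then prove Theorem 2, and finally deduce Theorem 1(b).

*1) The Drift of the Bridge.* Let $X\sim\mu$ and $L=E|X|^2<\infty$. Given $X$, let $B(\tau)$, $0\le\tau<1$, be a Brownian bridge from $0$ to $X$. Thus $B(\tau)$ is conditionally Gaussian with mean $\tau X$ and variance $\tau(1-\tau)$ per sample. Define
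$$\beta(\tau)=\frac{X-B(\tau)}{1-\tau},\qquad b(\tau)=E[\beta(\tau)\mid B(\tau)],\qquad J(\tau)=E|b(\tau)|^2 .$$

We recall two properties of the bridge. Given $X$, the process $\beta$ is a martingale. Also, $B(\tau)$ is a sufficient statistic for $X$ given the path up to time $\tau$. Both hold because $B(\tau)/(1-\tau)$ equals $\rho X$ plus an independent Brownian motion at time $\rho=\tau/(1-\tau)$.

It follows that $b$ is a martingale in the filtration of $B$. Hence $J$ is nondecreasing, and
$$J(\tau)\le E|\beta(\tau)|^2=L+\frac{n\tau}{1-\tau}.\tag{3}$$

**Lemma 1.**
$$\int_0^1(1-\tau)J(\tau)\,d\tau\le\min\{2W^2(\mu,\gamma),\ \mathrm{KL}(\mu\|\gamma)\}.$$

*Proof.* Let $K(\tau)$ be the relative entropy of $\sqrt\tau X+\sqrt{1-\tau}\,Z$ with respect to $\gamma$. Expanding the differential entropy gives
$$K(\tau)=-I(X;\sqrt\rho X+Z)-\frac n2\log(1-\tau)+\frac\tau2(L-n),\qquad \rho=\frac\tau{1-\tau}.$$
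Let $\mathrm{mmse}(\tau)=E|X-E[X\mid B(\tau)]|^2$. By the I-MMSE relation,
$$2K'(\tau)=L+\frac{n\tau}{1-\tau}-\frac{\mathrm{mmse}(\tau)}{(1-\tau)^2}=J(\tau).$$
The last equality is the orthogonal decomposition of $\beta$ into $b$ and $\beta-b$. Since $K(0)=0$, Tonelli's theorem gives
$$\int_0^1(1-\tau)J(\tau)\,d\tau=2\int_0^1K(\tau)\,d\tau .$$

For the first bound, substitute $\tau=e^{-2s}$ and use (1):
$$\int_0^1K(\tau)\,d\tau=\int_0^\infty2e^{-2s}\,\mathrm{KL}(\mu_s\|\gamma)\,ds\le W^2(\mu,\gamma).$$

For the second, $K$ is convex because $J$ is nondecreasing, and $K\le\mathrm{KL}(\mu\|\gamma)$ by data processing. Hence $K(\tau)\le\tau\,\mathrm{KL}(\mu\|\gamma)$, and we integrate. ∎

*2) Proof of Theorem 2.* Let $F_t(v)=E\,F(v+\sqrt t\,Z)$. Differentiating the Gaussian density gives
$$\nabla F_t(v)=t^{-1/2}E[F(v+\sqrt tZ)\,Z],\qquad \|\nabla^2F_t\|_{\rm op}\le\frac{2M}t,\qquad|\partial_tF_t|\le\frac{nM}t .\tag{4}$$

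Write $\beta_i=\beta(i\delta)$ and $b_i=b(i\delta)$, and put
$$V_i=B_i+C_i,\qquad g_i=\nabla F_{t_i}(V_i),\qquad e_i=g_i+C_i .$$
Let $\mathcal F_i$ be generated by $B_0,\dots,B_i$, together with the $Z_j$ and the oracle's coins for $j<i$. The vectors $C_i$, $V_i$ and $e_i$ are $\mathcal F_i$-measurable. The $Z_j$ and the coins are independent of $X$ and the bridge. By sufficiency and by (4), respectively,
$$E[\beta_i\mid\mathcal F_i]=b_i,\qquad E[u_i\mid\mathcal F_i,X]=-e_i/t_i .\tag{5}$$

Consider the potential
$$\Psi_i=F_{t_i}(V_i)+\tfrac12|C_i|^2-C_i\cdot(X-B_i).$$
Initially, $\Psi_0=\int F\,d\gamma$.

Condition on $\mathcal F_i$, $X$ and $u_i$, so that only $Z_i'$ remains random. Denote this conditional expectation by $E_i$. The three terms of the potential evolve as follows:
$$E_iF_{t_{i+1}}(V_{i+1})=F_{t_i-\delta^2/t_i}\big(V_i+\delta(\beta_i+u_i)\big),$$
$$\tfrac12|C_{i+1}|^2=\tfrac12|C_i|^2+\delta\,C_i\cdot u_i+\tfrac12\delta^2|u_i|^2,$$
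$$E_i[C_{i+1}\cdot(X-B_{i+1})]=(C_i+\delta u_i)\cdot(t_i-\delta)\beta_i .$$
The first line holds because the two Gaussian variances add to $t_{i+1}+\delta t_{i+1}/t_i=t_i-\delta^2/t_i$.

All the variances appearing as subscripts of $F$ are at least $1/m$. Recalling that $X-B_i=t_i\beta_i$, we obtain from (4) and Taylor's theorem
$$E_i\Psi_{i+1}-\Psi_i=\delta\big(e_i\cdot\beta_i+e_i\cdot u_i-t_i\,u_i\cdot\beta_i\big)+r_i,\tag{6}$$
where
$$|r_i|\le\delta^2\big[nMm^2+(2Mm+1)(|\beta_i|^2+|u_i|^2)\big].$$

To bound the remainder, note that $C_{i+1}$ is a convex combination of $C_i$ and $-f_iZ_i/\sqrt{t_i}$. The latter has second moment at most $nM^2m$. By induction so does $C_i$, and therefore $E|u_i|^2\le4nM^2m^3$. By (3), $E|\beta_i|^2\le L+nm$. Hence
$$E|r_i|\le16\,\delta^2(L+n)M^3m^4 .\tag{7}$$

Now take expectations in (6) and apply both parts of (5). The main term becomes
$$\delta\,E\Big[2\,e_i\cdot b_i-\frac{|e_i|^2}{t_i}\Big]\ \le\ \delta\,t_i\,E|b_i|^2=\delta\,t_iJ(i\delta).\tag{8}$$
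The right side does not involve $F$. Since $J$ is nondecreasing,
$$\delta\,t_iJ(i\delta)\le\int_{i\delta}^{(i+1)\delta}(1-\tau)J(\tau)\,d\tau+\tfrac12\delta^2(L+nm).$$
Summing over the $T<N$ steps, and using (7) and $\delta=1/(17M^3m^5)$, gives
$$E\Psi_T\le\int F\,d\gamma+\int_0^1(1-\tau)J(\tau)\,d\tau+\frac{L+n}m .\tag{9}$$

Finally, $E\,F(Y)=E\,F_{t_T}(V_T)$ and $Y-X=C_T-(X-B_T)+Z_T/\sqrt m$. Also $E|X-B_T|^2\le(L+n)/m$. Therefore
$$E\Big[F(Y)+\tfrac12|Y-X|^2\Big]=E\Psi_T+\tfrac12E|X-B_T|^2+\frac n{2m}\le E\Psi_T+\frac{L+n}m .$$
Combining this with (9) and Lemma 1 proves (2). ∎

*3) Proof of Theorem 1(b).* Fix $c$ with $2D_e<c<D_a/2$. Choose $\epsilon>0$ and an integer $m\ge2$ so that $w=\sqrt{D_e+\epsilon}+\epsilon$ satisfies
$$2w^2+\frac{2\,((1+w)^2+1)}m<c.\tag{10}$$
Let $M=\lceil nD_a/\eta\rceil$. Under key $\theta$, one call to the decoder provides an oracle for $F=Ma_\theta$. For one run of the procedure on input $x$, define
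$$G_\theta(x)=E\big[Ma_\theta(Y)+\tfrac12|Y-x|^2\big].$$

We first show that $G_\Theta(X)\le nc$ with probability tending to one. Call $\theta$ *good* if $\int a_\theta\,d\gamma\le\sqrt{\alpha_n}$. By Markov's inequality, $\Theta$ is good with probability tending to one. Let
$$\mathcal B_\theta=\big\{s:\ |\Upsilon(s,\theta)-s|^2\le n(D_e+\epsilon),\ \ G_\theta(\Upsilon(s,\theta))>nc\big\}.$$

Suppose that $\theta$ is good and $\gamma(\mathcal B_\theta)\ge e^{-n\epsilon^2/2}$. Let $S'$ have law $\gamma$ conditioned on $\mathcal B_\theta$, and let $\mu$ be the law of $X'=\Upsilon(S',\theta)$. By Talagrand's inequality, the law of $S'$ is within distance $\epsilon\sqrt n$ of $\gamma$. The triangle inequality then gives $W(\mu,\gamma)\le w\sqrt n$, and so $E|X'|^2\le n(1+w)^2$. Theorem 2 yields
$$nc\le E\,G_\theta(X')\le M\sqrt{\alpha_n}+2nw^2+\frac{2n((1+w)^2+1)}m .$$
Since $M=O(n)$ and $\alpha_n\to0$, this contradicts (10) for all large $n$, uniformly in $\theta$.

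Hence $\gamma(\mathcal B_\theta)<e^{-n\epsilon^2/2}$ for every good key. Together with the encoding distortion constraint, this shows that $\Pr[G_\Theta(X)>nc]\to0$.

We now specify the editor. It runs the procedure $\lceil\log n\rceil$ times independently and discards the outputs with $|Y-X|^2>nD_a$. It estimates the acceptance probability of each remaining output from $n$ calls and returns the one with the least estimate. If none remains, it returns $X$. It has distortion $D_a$ and makes $O(n^3\log n)$ calls.

Suppose $G_\Theta(X)\le nc$. By Markov's inequality, each run satisfies
$$Ma_\Theta(Y)+\tfrac12|Y-X|^2\le nD_a/2$$
with probability at least $1-2c/D_a>0$. Such a run is not discarded and has $a_\Theta(Y)\le\eta/2$. With probability tending to one, some run is of this kind and, by Hoeffding's inequality, all the estimates are within $\eta/4$ of the truth. The returned signal then has $a_\Theta(Y)\le\eta$. This proves (b).

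It remains to check that Definition 1 forces $\alpha_n\to0$. Consider the editor that submits a fresh sample $Z\sim\gamma$. By security, $\Pr[\Phi(Z,\Theta)\notin\{\hat S,\varnothing\}]\to0$.

The output $\Phi(Z,\Theta)$ is independent of $S$. Among Euclidean balls of a given radius, the centered one has the largest Gaussian measure. Hence, for $D_r<d<1$,
$$\Pr[\Phi(Z,\Theta)=\hat S]\le\Pr[|\hat S-S|^2>nd]+\Pr[|S|^2\le nd]\to0 .$$
Thus $\alpha_n\to0$, and no $D_a>4D_e$ is achievable. ∎

## VI. Example: the Gaussian–Entropy Scenario

When content is generated rather than recorded, there may be no original with which to compare it. A natural fidelity criterion is then
$$\mathrm{KL}(P_{X\mid\Theta=\theta}\,\|\,\gamma)\le n\kappa\quad\text{for every key }\theta.\tag{11}$$
We say that a sequence of systems *withstands* $D_a$ if $\alpha_n\to0$ and the output of every efficient editor of distortion $D_a$ is accepted with probability tending to one. Here the threshold is determined exactly.

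**Proposition 1.** *Under (11), some system withstands any given $D_a<2\kappa$, and no system withstands any $D_a>2\kappa$.*

*Proof.* Let $X=S+\sqrt{2\kappa n}\,v$ for a unit vector $v$, and accept $y$ when $y\cdot v>n^{1/4}$. Then (11) holds and $\alpha_n\to0$. Every edit satisfies $Y\cdot v\ge S\cdot v+\sqrt n(\sqrt{2\kappa}-\sqrt{D_a})$, which proves the first claim.

For the second, run the procedure once with $M=\lceil nD_a/2\rceil$ and $F=Ma_\theta$. Return $Y$ if $|Y-X|^2\le nD_a$, and $X$ otherwise. The acceptance probability is at most
$$\frac2{nD_a}\,E\big[Ma_\Theta(Y)+\tfrac12|Y-X|^2\big].$$
Under each key, Talagrand's inequality gives $E|X|^2\le n(1+\sqrt{2\kappa})^2$. By (2), the acceptance probability is therefore at most $2\kappa/D_a+O(1/m)+o(1)$. For a large fixed $m$ this is bounded away from one. ∎

Under this criterion, then, adding a fixed vector is as robust as any other method once the decoder is public.

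## VII. Example: the Binary-Hamming Scenario

Let unmarked content be uniform on $\{0,1\}^n$, and measure edits by the fraction of bits changed. Impose (11) with the uniform law in place of $\gamma$. For $0<\kappa\le\log2$, let $d_\kappa\in(0,\frac12]$ solve $h(\frac12-d_\kappa)=\log2-\kappa$.

**Proposition 2.** *Some system withstands any given $D_a<d_\kappa$, and no system withstands any $D_a>d_\kappa$.*

*Proof.* For the first claim, let $X$ be i.i.d. Bernoulli$(\frac12+d_\kappa)$, and accept words of weight above $n/2+n^{2/3}$.

For the second, the editor reveals $X$ one bit at a time, as in the sequential tampering of [12], [13]. Fix the key, and let $M=\lceil nD_a\rceil$ and $F=Ma_\theta$. Having chosen $Y_1,\dots,Y_{i-1}$, let $\varphi_i(y)$ be the mean of $F$ when $Y_i=y$ and the later bits are uniform. Ideally, the editor chooses $Y_i$ to minimize $\varphi_i(y)+1\{y\ne X_i\}$.

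Let $g=|\varphi_i(1)-\varphi_i(0)|/2$. Let $p_i$ be the conditional probability, given the past, that $X_i$ is the symbol with the larger value of $\varphi_i$. The ideal minimum exceeds $(\varphi_i(0)+\varphi_i(1))/2$ on average by
$$p_i\min\{g,1-g\}-(1-p_i)g\ \le\ |p_i-\tfrac12| .$$
Estimating each value of $\varphi_i$ from $M^2n^2$ calls adds at most $1/n$ to this in expectation.

The editor's coins are independent of $X$, so $H(X)=\sum_iE\,h(p_i)$ under the fixed key. Concavity of $h$ and (11) then give $\sum_iE|p_i-\frac12|\le nd_\kappa$. Summing over $i$ and averaging over the key,
$$E\big[F(Y)+d_{\rm H}(X,Y)\big]\le M\alpha_n+nd_\kappa+1,$$
where $d_{\rm H}$ is Hamming distance. Returning $X$ whenever $Y$ is too far, as in Proposition 1, leaves an acceptance probability of at most $d_\kappa/D_a+o(1)$. ∎

Suppose instead that, under every key, the encoder changes at most $nD_e\le n/2$ bits of a uniform source on average. Then $H(X)\ge H(S)-H(S\mid X)\ge n(\log2-h(D_e))$ under each key, so (11) holds with $\kappa=h(D_e)$. By Pinsker's inequality, no such system withstands any $D_a>\sqrt{h(D_e)/2}$.

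This bound vanishes with $D_e$. With a secret decoder, every $D_a<\frac12$ can be withstood at any $D_e>0$ [22].

## VIII. Comparing Authentication Architectures

### A. Secret and Public Decoders

The Gaussian thresholds, restated for source variance $\sigma^2$, are as follows.

| Editor's access to the decoder | Largest tolerable $D_a$ |
|---|---|
| None [2] | $(\sigma+\sqrt{D_e})^2$ |
| Accept/reject answers only | between $D_e$ and $4D_e$ |
| Full verification key | between $D_e$ and $4D_e$ |

A mark 30 dB below the content withstands about $1000\,D_e$ while its decoder is secret, and at most $4D_e$ once the decoder can be queried freely. Hiding the verification key behind a service, obfuscating the decoder and randomizing its answers can together gain at most a factor of four over the system of Section V-A.

Theorem 1 does not cover a service that limits the number of queries or adapts to their history. Neither defense is available when editors can run their own copy of the decoder.

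### B. Reference Channels and Semantic Thresholding

Against the Gaussian reference channel of [1], a nontrivial authentic reconstruction is possible at any $D_e>0$ and any noise power, even with a public key. That guarantee concerns noise chosen without reference to the decoder. A system that promises to accept every edit below a distortion threshold cannot set the threshold above $4D_e$, even if the promise covers only edits that can be found efficiently.

The conclusion extends to other sources. Suppose $S=\psi(Z)$, where $\psi$ is a bijection of $\mathbb R^n$, the editor can evaluate $\psi$ and $\psi^{-1}$, and these maps have Lipschitz constants $\lambda$ and $\lambda'$. Applying Theorem 1(b) in the coordinates of $Z$ removes the mark at any distortion above $4(\lambda\lambda')^2D_e$.

## IX. Concluding Remarks

For white Gaussian content, public verification reduces the tolerable editing distortion from the power of the content to the order of the encoding distortion. Signatures prevent forgery, but computational hardness cannot hide all the small edits that remove a mark.

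Several questions remain. The first is the exact value of $D_a^*(D_e)/D_e$, which we have placed only in $[1,4]$. For binary content under a Hamming encoding constraint, we do not know whether the threshold is $O(D_e)$. It would also be useful to know how many queries removal requires, since this determines what can be gained by limiting them.
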